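\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
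\numberwithin{equation}{section}

\begin{document}

\title[Difference equations of arbitrary order]
{Orthogonal polynomials and difference equations of arbitrary order in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the difference operators of $d\ge2$ variables, of any order and with any finite set of shifts, that have orthogonal polynomials as eigenfunctions with eigenvalues depending on the total degree. Each of them is a polynomial in one of the second order operators found by Iliev and Xu. No boundary condition and no positivity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper classifies the linear difference operators of two or more variables whose eigenfunctions are orthogonal polynomials. The operators have the form
\begin{equation}\label{D}
D=\sum_{s\in S}c_s(x)E^s,\qquad E^sf(x)=f(x+s),
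\end{equation}
where $S$ is an arbitrary finite set of shifts. Orthogonality refers to
\begin{equation}\label{ip}
\langle f,g\rangle=\sum_{x\in V}f(x)g(x)W(x),
\end{equation}
or to any regular moment functional, and the eigenvalue may depend only on the total degree. We prove that, after an affine change of variables, $D$ is a polynomial in the Hahn operator or in a sum of Krawtchouk, Meixner and Charlier operators.

Second order operators were studied by Xu \cite{Xu1} for $d=2$ and by Iliev and Xu \cite{IX} for all $d$. The classification in \cite{IX} allows the shifts $0$, $\pm e_i$, $e_i-e_j$, and assumes that certain coefficients vanish on the coordinate hyperplanes. The case of the additional shifts $\pm(e_i+e_j)$ is posed as a harder problem in \cite[Remark 2.4]{IX}. The operators of \cite{IX} have since been related to Gaudin models \cite{Il}, but we know of no classification for a larger set of shifts. We remove both restrictions. In particular we answer the question in that remark for large sets $V$. The answer contains one further operator, which lives on a diamond in $\Z^2$.

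The neighboring problems behave differently. For $d=1$ there are many orthogonal polynomials that satisfy a difference equation of higher order and none of second order; see Dur\'an \cite{Du} and Dur\'an and de la Iglesia \cite{DI}. For differential operators of one variable the corresponding Bochner--Krall problem was recently solved by Castillo and Shapiro \cite{CS}, and its solutions include Darboux transforms of the classical families. For differential operators of several variables Xu \cite{Xu2} found families with an operator of order four and none of order two. Our result shows that nothing of this kind exists for difference operators when $d\ge2$.

For regular functionals the theorem has no further hypothesis. For finite sets $V$, or weights with finitely many moments, we require that $V$ lie on no hypersurface of degree $K$ and that the moments of order up to $2K$ exist. Here $K$ depends only on $S$. Some such condition is necessary, but our $K$ is not explicit, so small sets $V$, which are allowed in \cite{IX}, are not covered.

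The main difficulty is to bound the degrees of the coefficients $c_s$. We reduce modulo a large prime and pass to the center of the algebra of difference operators, a device that Tsuchimoto \cite{Ts} and Belov-Kanel and Kontsevich \cite{BK} used for the Dixmier conjecture. This turns the three-term relation into a Hamiltonian flow whose trajectories are conics, and a residue computation gives the bound. The use of iterated commutators goes back to Duistermaat and Gr\"unbaum \cite{DG}. The rationality of the recurrence coefficients in the degree is also the starting point of \cite{CS}.

Section \ref{s2} contains the statements. In Section \ref{s3} we derive the algebraic consequences of orthogonality. Section \ref{s4} attaches a commutative model to $D$, Section \ref{s5} studies its flow, and Section \ref{s6} lists all models. The operator is recovered from its model in Section \ref{s7}, and discrete sets are treated in Section \ref{s8}.

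\section{Admissible operators and orthogonal polynomials}\label{s2}

Let $\Pi_n$ be the space of polynomials of degree at most $n$ in $\C[x]=\C[x_1,\dots,x_d]$. A linear functional $\cL$ on $\C[x]$ is \emph{regular} if the form $\langle f,g\rangle=\cL(fg)$ is nondegenerate on every $\Pi_n$. We denote by $\cV_n$ the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$, and we write $E_i=E^{e_i}$.

\begin{Definition}
Let $S\subset\C^d$ be finite and let the $c_s$ be nonzero polynomials. The operator \eqref{D} is \emph{admissible} if there are a regular functional and numbers $\lambda_n$, not all equal, such that $DP=\lambda_nP$ for all $P\in\cV_n$ and $n\ge0$.
\end{Definition}

For variables $x_1,\dots,x_k$ put $x_0=N-x_1-\dots-x_k$ and $E_0=I$, and consider the following operators with complex parameters:
\begin{align}
&\sum_{0\le i\ne j\le k}x_j(x_i-l_i)(E_iE_j^{-1}-I),\label{Ha}\\
&\sum_{0\le i\ne j\le k}p_ix_j(E_iE_j^{-1}-I),\qquad p_i\ne0,\quad p_0+\dots+p_k=1,\label{Kr}\\
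&\ a(E_1-I)+x_1(E_1^{-1}-I),\qquad a\ne0,\quad k=1.\label{Ch}
\end{align}
They are the Hahn operator, the Krawtchouk--Meixner operator and the Charlier operator; see (5.2), (6.7), (6.10) and (4.20) in \cite{IX}, where weights and orthogonal bases are given. The eigenvalue is quadratic in $n$ for \eqref{Ha} and equals $-n$ for the other two.

\begin{Definition}
An operator is \emph{classical} if, in suitable affine coordinates, it is either \eqref{Ha} with $k=d$, or a sum of operators \eqref{Kr} and \eqref{Ch} acting on the groups of a partition of the variables.
\end{Definition}

One special case needs a name. The operator
\begin{equation}\label{L}
L=\frac12\sum_{i=1}^d\big((N_i-x_i)E_i+x_iE_i^{-1}\big)
\end{equation}
is classical up to an additive constant.

\begin{Theorem}\label{main}
Let $d\ge2$ and let $D$ be admissible. Then $D=f(D_0)$ for a classical operator $D_0$ and a polynomial $f$. Moreover, one of the following holds:
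\begin{itemize}
\item[(i)] the shifts of $D_0$ belong to the group generated by $S$;
\item[(ii)] in suitable affine coordinates $D$ is a polynomial in $L^2$, and $S$ generates the lattice $\{u\in\Z^d:\sum u_i\text{ is even}\}$.
\end{itemize}
\end{Theorem}

The next theorem is stated in the setting of \cite{IX}. The coefficients are arbitrary functions, and no self-adjointness or boundary condition is assumed.

\begin{Theorem}\label{fin}
Let $d\ge2$ and let $S\subset\R^d$ be finite. There is an integer $K=K(S)$ with the following property. Let $V\subset\R^d$ be a finite or countable set on which no nonzero element of $\Pi_K$ vanishes identically. Let $W>0$ be a weight on $V$ with finite moments up to order $2K$, and define $\cV_n$ by \eqref{ip}. Suppose that functions $c_s:V\to\R$ satisfy
$$\sum_{s\in S}c_s(x)P(x+s)=\lambda_nP(x),\qquad x\in V,\quad P\in\cV_n,\quad n\le K,$$
with $\lambda_0,\dots,\lambda_K$ not all equal. Then the $c_s$ are restrictions of polynomials, and the operator which they define has the form given in Theorem \ref{main}.
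\end{Theorem}

\begin{Remark}
Since $D_0$ commutes with $D$ and acts on $\Pi_n/\Pi_{n-1}$ by a scalar, the spaces $\cV_n$ are eigenspaces of $D_0$ whenever the $\lambda_n$ are distinct. A condition relating $V$ to $S$ cannot be dropped. For any weight on a finite set $V$, the map that multiplies $\cV_n$ by $n$ is a difference operator with shifts in $V-V$.
\end{Remark}

\section{Self-adjointness and the three-term relation}\label{s3}

In Sections \ref{s3}--\ref{s7} we fix an admissible operator $D$ and put $A_s=c_sE^s$. Let $\Lambda$ be the group generated by $S$, let $\cA$ be the algebra of difference operators with polynomial coefficients and shifts in $\Lambda$, and let $\cK$ be its skew field of fractions. For a polynomial or rational function $c$ we denote by $\hat c$ its part of highest degree.

Let $\cW=\C[\xi,\pd]$ be the Weyl algebra, acting on $\C[x]$ with $\xi_i$ as multiplication by $x_i$, and let $\cK'$ be its skew field of fractions. We give $\xi_i$ the \emph{level} $1$ and $\pd_i$ the level $-1$, and we put $\theta=\sum\xi_i\pd_i$. Let $\cG_k$ consist of the fractions $Tq(\theta)^{-1}$ with $T\in\cW$ homogeneous of level $k$ and $q$ a nonzero polynomial. Then $\cG=\bigoplus\cG_k$ is a subalgebra of $\cK'$.

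By Taylor's formula, a nonzero element of $\cA$ is a series of homogeneous elements of $\cW$ with levels bounded above. It therefore has a level and a leading term, and both notions extend to fractions. The leading term of $D$ is $\lambda(\theta)$, where $\lambda$ is a polynomial with $\lambda(n)=\lambda_n$. We normalize $\lambda$ to be monic, of degree $m\ge1$.

\begin{Proposition}\label{fock}
There is an embedding $\cK\subset\cK'$, preserving leading terms, with the following properties.
\begin{itemize}
\item[(i)] $D=\lambda(\theta)$, $A_s\in\cG$, and $x_i\in\xi_i+\cG_0+\cG_{-1}$.
\item[(ii)] $\cK'$ has an involutive anti-automorphism $*$ that fixes $\theta$ and all $x_i$. We have $S=-S$, $A_s^*=A_{-s}$, and $(E^u)^*=R_u(x)E^{-u}$ with $R_u$ rational for $u\in\Lambda$.
\item[(iii)] $\Lambda$ is generated by a basis of $\C^d$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $\cH_n$ be the space of forms of degree $n$. An element of $\cG_k$ maps $\cH_n$ to $\cH_{n+k}$ for all large $n$, and it is determined by these maps. Call an operator $T=\sum_{k\le k_0}T_k$ on $\C[x]$, with $T_k\cH_n\subset\cH_{n+k}$, \emph{rational} if each $T_k$ agrees for large $n$ with an element of $\cG_k$. The rational operators form an algebra containing $\cA$.

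Let $U=I+U_{-1}+\cdots$ send $f\in\cH_n$ to the element of $\cV_n$ with highest part $f$. The identity $DU=U\lambda(\theta)$ reads
$$U_{-k}\big(\lambda(\theta)-\lambda(\theta-k)\big)=\sum_{j=1}^kD_{-j}U_{j-k},$$
so $U$ and $U^{-1}$ are rational.

Let $\cB$ be the algebra generated by the $x_i$ and $U\theta U^{-1}$. It contains $D$. It also contains each $A_s$, since $[A_s,x_i]=s_iA_s$. The generators of $\cB$ are self-adjoint, and $x_i\cV_n\subset\cV_{n+1}+\cV_n+\cV_{n-1}$. Hence $T\mapsto U^{-1}TU$ induces a homomorphism $\iota:\cB\to\cG$. Its kernel consists of the operators having only finitely many nonzero blocks with respect to $\bigoplus\cV_n$. The kernel is thus stable under adjoints, and the adjoint induces an involution $*$ of $\iota(\cB)$.

On the subalgebra generated by $D$ and the $x_i$, the map $\iota$ preserves leading terms, so it is injective. This subalgebra has polynomial growth, hence is an Ore domain, and its field of fractions is $\cK$. This gives the embedding and (i). The set $S$ spans $\C^d$, for otherwise a nonzero linear form in $\xi$ would commute with $\lambda(\theta)$.

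A word of length $k$ in $\theta$ and the $\iota(x_i)$ has the form $T\prod_{|j|\le k}q(\theta+j)^{-k}$, where $q$ is fixed and $T\in\cW$ has total degree $O(k^2)$. So $\iota(\cB)$ also has polynomial growth and is an Ore domain. It contains $\theta$, hence the homogeneous components of its elements. In particular it contains $\xi_i$ and the leading term $\hat c_s(\xi)\,s\cdot\pd$ of $A_s-c_s$ for $s\ne0$. Its field of fractions is therefore $\cK'$, and $*$ extends to $\cK'$. Applying $*$ to $[A_s,x_i]=s_iA_s$ and using $D^*=D$, we get $A_s^*=A_{-s}$, and (ii) follows.

Finally, every commutative subfield of $\cK'$ has transcendence degree at most $d$ over $\C$, by a theorem of Resco \cite{Re}. Applied to the field generated by the $E^u$, this shows that $\Lambda$ has rank at most $d$, which proves (iii).
\end{proof}

We choose linear coordinates in which $\Lambda=\Z^d$. For a polynomial $G=\sum g_{ab}\mu_1^a\mu_2^b$ we write $G[T]=\sum g_{ab}D^aTD^b$. Put $\phi_k(n)=(\lambda(n+k),\lambda(n))$, and let $\Gamma_k$ be the plane curve parametrized by $\phi_k$. Then
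\begin{equation}\label{G}
G[T]=T\,G(\phi_k(\theta))\qquad\text{for }T\in\cG_k.
\end{equation}

\begin{Proposition}\label{Q}
The field $\cK$ contains an element $Q$, equal to $\theta$ or to $(\theta+c)^2$ with $c\in\C$, such that $D$ is a monic polynomial in $Q$.
\end{Proposition}

\begin{proof}
For large $\mu$, the $m$ solutions of $\lambda(n)=\mu$ give distinct values of $\lambda(n\pm1)-\mu\sim\pm m\mu/n$. Thus $\phi_{\pm1}$ is birational onto $\Gamma_{\pm1}$, and $\Gamma_{\pm1}\ne\Gamma_0$.

If $\Gamma_1\ne\Gamma_{-1}$, put $Q(n)=n$. If $\Gamma_1=\Gamma_{-1}$, then $\psi=\phi_{-1}^{-1}\circ\phi_1$ is a M\"obius map with $\lambda(\psi(n))=\lambda(n)$ and $\lambda(\psi(n)-1)=\lambda(n+1)$. Hence $\psi(n)=\zeta n-2c$ with $\zeta^m=1$ and $\zeta^{m-1}=-1$, so $\zeta=-1$. In this case put $Q(n)=(n+c)^2$. It is invariant under $\psi$, and $\lambda$ is a polynomial in it.

In both cases choose polynomials $G_1,G_2$ that vanish on those of $\Gamma_0,\Gamma_{-1}$ which differ from $\Gamma_1$, and such that $G_2\circ\phi_1=Q\cdot(G_1\circ\phi_1)\ne0$. By \eqref{G} we have $G_1[x_1]\ne0$ and $G_2[x_1]=G_1[x_1]\,Q(\theta)$. So $Q(\theta)\in\cK$.
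\end{proof}

\begin{Proposition}\label{nil}
Let $s$ be a vertex of the convex hull of $S$ and let $t\in S$. There is a nonzero polynomial $q$ such that
\begin{equation}\label{q}
\frac{c_t(x+s)\,c_s(x)}{c_t(x)\,c_s(x+t)}=\frac{q(x+s)}{q(x)}.
\end{equation}
\end{Proposition}

\begin{proof}
The polynomial $\prod_{\lambda(n)=\mu_2}(\mu_1-\lambda(n+k))$ vanishes on $\Gamma_k$, and its highest part is $(\mu_1-\mu_2)^m$. Since $A_t\in\cG$, a product $G$ of such polynomials satisfies $G[A_t]=0$. Let $r=\deg G$. The term of $G[A_t]$ with shift $t+rs$ is $(\ad A_s)^rA_t$, which therefore vanishes. For generic $x$ put
$$g(k)=c_t(x+ks)\prod_{i=0}^{k-1}\frac{c_s(x+is)}{c_s(x+t+is)},\qquad k\in\N_0.$$
By induction on $j$, the $j$-th difference of $g$ at $k$ equals the coefficient of $(\ad A_s)^jA_t$ at $x+ks$, multiplied by $\prod_{i<k}c_s(x+is)/\prod_{i<k+j}c_s(x+t+is)$. So $g$ is a polynomial in $k$ with coefficients rational in $x$. The quotient $g(k+1)/g(k)$ is the left side of \eqref{q} at $x+ks$. To obtain $q(x+ks)$, restrict $x$ to a generic hyperplane transversal to $s$ and clear denominators.
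\end{proof}

\section{A commutative model}\label{s4}

Let $Z=\C(y,z)$ be the field of rational functions of $y_1,\dots,y_d,z_1,\dots,z_d$, with the Poisson bracket $\{z^u,y_i\}=u_iz^u$, $\{y_i,y_j\}=\{z_i,z_j\}=0$. We give $y_i$ the level $1$ and $z_i-1$ the level $-1$. The word \emph{degree} will refer to the degree in $y$.

For $\omega\in\R^d$ and a Laurent polynomial $G$, let $\sigma_\omega(G)$ be the sum of those terms $y^\beta z^u$ of $G$ for which $|\beta|+\omega\cdot u$ is maximal. For a difference operator we define $\sigma_\omega$ by first replacing $(x,E)$ with $(y,z)$.

\begin{Definition}
A \emph{model} of $D$ consists of a divisor $\ep\in\{1,2\}$ of $m$ and a Laurent polynomial $H=\sum_uH_u$, where $H_u=h_u(y)z^u$, with the following properties.
\begin{itemize}
\item[(M1)] The support $\{u:h_u\ne0\}$ generates $\Z^d$. If $\ep=2$, then $H$ is not a square in $Z$.
\item[(M2)] $\sigma_\omega(H)^{m/\ep}=\sigma_\omega(D)$ for all $\omega$.
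\item[(M3)] There is an involution $*$ of $Z$ that changes the sign of the bracket, fixes $y$ and $H$, and sends $z^u$ to $r_u(y)z^{-u}$, where $\hat r_u=\hat R_u$.
\item[(M4)] $H-\big(\sum y_i(z_i-1)\big)^\ep$ has negative level.
\item[(M5)] Let $\nu^\ep=H$ and $\dot f=\{\nu,f\}$. Then $\dddot y_i=\dot y_i$ for all $i$.
\end{itemize}
\end{Definition}

Condition (M5) is the polynomial identity $\{H,\{H,\{H,y_i\}\}\}=\ep^2H^{\ep-1}\{H,y_i\}$.

\begin{Proposition}\label{model}
Every admissible operator has a model.
\end{Proposition}

\begin{proof}
All objects of Section \ref{s3} are defined over a finitely generated field $F$. By Cassels' theorem \cite{Ca}, given finitely many nonzero elements of $F$, there are infinitely many primes $p$ with an embedding $F\subset\mathbb Q_p$ that makes these elements units. Take such a large $p$. Among the units we include all nonzero coefficients of $D$, of $\lambda$, of the $R_{e_i}$, and of fixed fractions in $\cK'$ representing $Q$, $x_i$, $E_i$, $\xi_i^*$ and $\pd_i^*$.

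\emph{Step 1: reduction modulo $p$.} The maximum of the $p$-adic absolute values of the coefficients is a multiplicative norm on $\cA$ and on $\cW$, taken over $F$. It extends to $\cK$ and $\cK'$. The residue skew fields $\bar\cK$ and $\bar\cK'$ are the fields of fractions of the corresponding algebras $\bar\cA$ and $\bar\cW$ over $\F_p$.

We use the following standard facts \cite{BK,Ts}, noting that $\cA$ is a localization of a Weyl algebra. The algebras $\bar\cA$ and $\bar\cW$ are Azumaya algebras of rank $p^{2d}$ over their centers
$$\F_p[y,z^{\pm1}],\quad y_i=x_i^p-x_i,\quad z_i=E_i^p,\qquad\text{and}\qquad\F_p[\xi^p,\pd^p].$$
On the centers $C$ and $C'$ of $\bar\cK$ and $\bar\cK'$, the residue of $-[a,b]/p$, computed with arbitrary lifts, is a Poisson bracket. It satisfies $\{z^u,y_i\}=u_iz^u$ and $\{\pd_i^p,\xi_j^p\}=\delta_{ij}$.

The embedding of Proposition \ref{fock} reduces to a homomorphism $\bar\cA\to\bar\cK'$. Its image is a prime quotient of an Azumaya algebra of rank $p^{2d}$, so it spans $\bar\cK'$ over $C'$. Hence the center of $\bar\cA$ is mapped into $C'$, and brackets are preserved. Since the bracket is nondegenerate, the images of $y,z$ are algebraically independent. The kernel thus meets the center trivially, and so it is zero. Consequently the embedding is isometric, $\bar\cK\subset\bar\cK'$, and $C=C'\cap\bar\cK$. The same argument shows that $*$ reduces to an anti-automorphism of $\bar\cK'$ that changes the sign of the bracket on $C'$.

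\emph{Step 2: a model over $\F_p$.} Put
$$\nu=\theta^p-\theta=\sum\xi_i^p\pd_i^p\in C'.$$
The constant $c$ of Proposition \ref{Q} reduces to an element of $\F_p$. So $\nu$ or $\nu^2$, according to the form of $Q$, is a monic polynomial of degree $p$ in $Q$. Hence $\nu^2\in C$. Let $\ep=1$ if $\nu\in C$ and $\ep=2$ otherwise, and put $H=\nu^\ep$. The element $D$ is integral over $\F_p[y,z^{\pm1}]$, hence so are $Q$ and $H$. Therefore $H$ is a Laurent polynomial.

Give $x^\beta E^u$ the value $|\beta|+\omega\cdot u$. This defines a valuation on $\bar\cK$ with commutative associated graded ring. The value of $D$ is positive, because $S=-S$ and some $c_s$ is not constant. Therefore $Q$ has positive value, and $\nu^m$ and $D^p$ have the same highest part. This says that $\sigma_\omega(H)^{m/\ep}$ and $\sigma_\omega(D)$ agree after the substitution of $(x^p,E^p)$, which gives (M2). In particular, the support and the degree of $H$ are bounded independently of $p$, and the support spans $\F_p^d$.

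We have $\nu^*=\nu$. The element $(z^u)^*=(R_uE^{-u})^p$ is central, so it equals $r_u(y)z^{-u}$. Here $\hat r_u=\hat R_u$, and the numerator and denominator of $r_u$ have degrees bounded by those of $R_u$. This gives (M3). The leading terms of $y_i$ and $z_i-1$ in $\bar\cK'$ are $\xi_i^p$ and $\pd_i^p$, which gives (M4).

The derivation $\{\nu,\cdot\}$ multiplies an element of $C'$ that is homogeneous of level $kp$ by $k$. By Proposition \ref{fock}(i), the central element $y_i=x_i^p-x_i$ is a sum of homogeneous elements of levels $p$, $0$ and $-p$. This proves (M5).

For (M1), let $C_1\subset C$ be the field generated by $y$ and the $z^u$ with $u$ in the support. Each $H_u$ is a linear combination of a bounded number of iterated brackets of $H$ with the $y_i$. So $y_i$ and $H_u-h_u$ are sums of homogeneous elements of levels $kp$ with $|k|$ bounded independently of $p$. The field $C_1(\nu)$ is stable under $\{\nu,\cdot\}$, so it contains their leading terms. It thus contains $\xi_i^p$ and $\sum u_i\pd_i^p$, whence $C_1(\nu)=C'$. Since $\nu$ has degree $\ep$ over both $C_1$ and $C$, we get $C_1=C$. So the support generates $\Z^d$. If $\ep=2$, then $H$ is not a square even over $\bar\F_p$, because $\F_p$ is algebraically closed in $C'$.

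\emph{Step 3: return to characteristic zero.} There are finitely many possibilities for $\ep$, the support, and the degrees of the $h_u$ and $r_{e_i}$. For each of them, (M1)--(M5) are constructible conditions over $\Z$ on the coefficients of $H$, $r_{e_i}$, $D$ and $R_{e_i}$. Suppose that no model exists over $\C$. By the Nullstellensatz, none exists over $\bar\F_p$ once a certain finite subset of $F$ consists of units. This contradicts Step 2.
\end{proof}

\section{The flow of the model}\label{s5}

Fix a model and put $Z'=Z(\nu)$. By (M4), the level extends to $Z'$ in such a way that $\nu$ has the leading term $\sum y_i(z_i-1)$. Then, if $f$ has level $k$, the element $\dot f-kf$ has a lower level. In particular, an eigenvector of $f\mapsto\dot f$ with eigenvalue $k$ has level $k$.

Let $\cP\subset Z'$ be the ring of finite sums $f=\sum_{k\in\Z}f_k$ with $\dot f_k=kf_k$. It is closed under brackets and contains $\nu$ and $y$, hence all $H_u$. By (M1), its field of fractions is $Z'$. So the rule $f(w)=\sum f_kw^k$ extends to a homomorphism $Z'\to Z'(w)$, and
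$$f(1)=f,\qquad w\frac{d}{dw}f(w)=\dot f(w).$$
The order of the pole of $f(w)$ at $w=\infty$ is the level of $f$. The leading coefficient there is an eigenvector with the same leading term as $f$. If $\ep=2$, the automorphism $\tau$ of $Z'$ over $Z$ with $\tau\nu=-\nu$ changes the sign of the eigenvalues. These statements use only (M1), (M4) and (M5).

We extend $*$ to $Z'$ by $\nu^*=\nu$, and then to an automorphism of an algebraic closure $\bar Z$. It changes the sign of the eigenvalues, so
\begin{equation}\label{rev}
f(\alpha)^*=f^*(1/\alpha^*),\qquad\alpha\in\bar Z\setminus\{0\}.
\end{equation}
Note that $H_u^*=H_{-u}$. By (M5),
\begin{equation}\label{yw}
y(w)=y^+w+y^0+y^-w^{-1}=y+\dot y\,\frac{w-w^{-1}}2+\ddot y\,\frac{(w-1)^2}{2w}.
\end{equation}
The components of $y^+$ are algebraically independent, since their leading terms are the $y_i$. For $u\ne0$ the element $z^u-1$ has level $-1$. Therefore
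\begin{equation}\label{zw}
z^u(w)=\prod_{j\in J}(1-\alpha_j/w)^{\ell_j(u)},
\end{equation}
where the $\alpha_j\in\bar Z\setminus\{0,1\}$ are distinct and the $\ell_j$ are nonzero integral linear forms with no common nonzero root.

Put $\ell_\Sigma=\sum_j\ell_j$. Then $\ell_\Sigma(u)$ is the order of the pole of $z^u(w)$ at $w=0$. By \eqref{rev}, the orders of the poles of $h_u(y(w))$ and $H_u(w)$ at $0$ are $\deg h_u$ and $\deg h_{-u}$. Hence
\begin{equation}\label{bal}
\ell_\Sigma(u)=\deg h_{-u}-\deg h_u\qquad\text{for $u$ in the support.}
\end{equation}
If $\ep=2$, applying $\tau$ shows that $z^u(0)=z^u(\infty)=1$, and so $\ell_\Sigma=0$.

\begin{Proposition}\label{euler}
The elements $\kappa_j=\ell_j(y(\alpha_j))$ are complex numbers, and
\begin{equation}\label{E}
\sum_iy_i\frac{\pd\nu}{\pd y_i}-\nu=\ell_\Sigma(y^-)-\sum_j\frac{\kappa_j\alpha_j}{1-\alpha_j}.
\end{equation}
\end{Proposition}

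\begin{proof}
We have $\dot y_i=z_i\,\pd\nu/\pd z_i$ and $\dot z_i/z_i=-\pd\nu/\pd y_i$. Let $\delta$ be a derivation of $\bar Z$ over $\C$, extended by $\delta w=0$. Applying it to $H(y(w),z(w))=H$ and using \eqref{zw}, we get
$$-\sum_j\frac{\ell_j(\dot y(w))\,\delta\alpha_j+\alpha_j\,\ell_j(\delta(y(w)))}{w-\alpha_j}=\delta\nu.$$
The residue at $\alpha_j$ is $-\alpha_j\,\delta\kappa_j$, and it must vanish. As $\delta$ is arbitrary, $\kappa_j\in\C$.

The coefficient of $w^{-1}$ in $z_i(w)$ is $\pi_i=-\sum_j\alpha_j\ell_j(e_i)$. It is an eigenvector with the leading term $z_i-1$. Thus $\nu-\sum y_i^+\pi_i$ has eigenvalue $0$ and negative level, so it vanishes. That is, $\nu=-\sum_j\alpha_j\ell_j(y^+)$. Next, \eqref{zw} gives
$$-\sum_iy_i\frac{\pd\nu}{\pd y_i}=\sum_j\frac{\alpha_j\,\ell_j(y)}{1-\alpha_j}.$$
By \eqref{yw} and the definition of $\kappa_j$, the $j$-th summand equals $\alpha_j\ell_j(y^+)-\ell_j(y^-)+\kappa_j\alpha_j/(1-\alpha_j)$. Summing over $j$ gives \eqref{E}.
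\end{proof}

We now estimate the roots $\alpha_j$. For $Y\in\{1,2\}$ and $\omega\in\R^d$ put
$$\Big|\sum a_{\beta,u}y^\beta z^u\Big|=\max_{a_{\beta,u}\ne0}Y^{|\beta|}2^{\omega\cdot u},$$
and extend this to a non-archimedean absolute value on $\bar Z$. The symbol $o(X)$ denotes a quantity, or a vector of quantities, of absolute value less than $|X|$.

Assume that $\rho:=|\nu|/Y>1$. For $f,g\in Z$ we have $|\{f,g\}|\le|f||g|/Y$, so the $k$-th dot derivative of $f$ has absolute value at most $\rho^k|f|$. Expanding in powers of $w-1$, we see that every nonzero $f\in\cP\cap Z$ satisfies
\begin{equation}\label{est}
|f(w)|\le|f|\ \text{ if }|w-1|\le1/\rho,\qquad f(w)=f+o(f)\ \text{ if }|w-1|<1/\rho.
\end{equation}
Taking $f=\ell_j(y)-\kappa_j$, we obtain
\begin{equation}\label{low}
|1-\alpha_j|\ge1/\rho\qquad\text{for all }j.
\end{equation}

\begin{Lemma}\label{fast}
Suppose that $\rho>1$, $H=H_s+o(H)$ and $\ell_j(s)<0$. Then $\alpha_j$ is a simple root of $\ell_j(y(w))-\kappa_j$, it is the only root in the disc $|w-1|\le1/\rho$, and $|1-\alpha_j|=1/\rho$. Moreover,
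\begin{equation}\label{pt}
y(\alpha_j)=y-\frac{\ell_j(y)-\kappa_j}{\ell_j(s)}\,s+o(y_1).
\end{equation}
\end{Lemma}

\begin{proof}
We have $\ep\nu^{\ep-1}\dot y=\sum uH_u=sH+o(H)$. Since $\dot H=0$, this gives $\dot y=s\nu/\ep+o(\nu)$ and $|\ddot y_i|<\rho^2Y$. By \eqref{yw}, the polynomial $w(\ell_j(y(w))-\kappa_j)$, of degree at most two, has exactly one root $\beta$ in the disc. This root is simple, $|1-\beta|=1/\rho$, and $y(\beta)$ is given by the right side of \eqref{pt}. Applying \eqref{est} to $H-H_s$, we also get $H_s(\beta)\ne0$. It remains to show that $\alpha_j=\beta$.

By \eqref{zw}, $H_u(\alpha_j)=0$ whenever $\ell_j(u)>0$. By \eqref{rev}, $\gamma=1/\alpha_j^*$ is a root of the same quadratic, and $H_u(\gamma)=0$ whenever $\ell_j(u)<0$. In particular $\gamma\ne\beta$. If $\alpha_j\ne\beta$, then $\gamma=\alpha_j$. Hence $\sum\ell_j(u)H_u(\alpha_j)=0$, that is, $\ell_j(\dot y(\alpha_j))=0$. So $\alpha_j$ is a double root different from $\beta$, which is impossible.
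\end{proof}

\begin{Proposition}\label{div}
The coefficient $h_u$ is divisible by $\prod_{j:\,\ell_j(u)<0}(\ell_j(y)-\kappa_j)^{-\ell_j(u)}$.
\end{Proposition}

\begin{proof}
Given $j$, choose a vertex $s$ of the convex hull of the support with $\ell_j(s)<0$. Take $Y=1$, and take $\omega$ such that $\omega\cdot u$ is maximal on the support only at $s$. Then Lemma \ref{fast} applies. The residues of the $y_i$ are algebraically independent, so by \eqref{pt} a polynomial that vanishes at $y(\alpha_j)$ is divisible by $\ell_j(y)-\kappa_j$. As the root $\alpha_j$ is simple, the order of $h_u(y(w))$ at $\alpha_j$ is the multiplicity of this factor in $h_u$. The multiplicity is at least $-\ell_j(u)$, because $H_u(w)$ has no pole at $\alpha_j$.

Finally, if $\ell_j-\kappa_j$ and $\ell_k-\kappa_k$ are positive multiples of each other, then $\alpha_j=\alpha_k$ by the lemma. So the factors in the product are pairwise coprime.
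\end{proof}

\begin{Theorem}\label{deg}
The degree of $H$ is at most $\ep$.
\end{Theorem}

\begin{proof}
Suppose that $\mu=\deg H/\ep>1$, and take $Y=2$, $\omega=0$. By \eqref{low}, the last sum in \eqref{E} has absolute value at most $\rho<|\nu|$. Hence
\begin{equation}\label{con}
\ell_\Sigma(y^-)=(\mu-1)\nu+o(\nu).
\end{equation}
So $\ell_\Sigma\ne0$, and therefore $\ep=1$.

Now take $Y=2$ and let $\omega$ be a small generic perturbation of a large negative multiple of $\ell_\Sigma$. Then $H=H_s+o(H)$, where $s$ minimizes $\ell_\Sigma$ on the support and, subject to this, maximizes $b=\deg h_s$. Put $k=-\ell_\Sigma(s)$. By \eqref{bal}, $b\ge k\ge1$. We also have $\omega\cdot s>0$ and $\log_2\rho=b+\omega\cdot s-1>0$. Formula \eqref{zw} at $w=1$, together with \eqref{low} and Lemma \ref{fast}, gives
$$\omega\cdot s=\sum_j\ell_j(s)\log_2|1-\alpha_j|\ge k\log_2\rho=k(b+\omega\cdot s-1).$$
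Therefore $k=b=1$.

Consequently $H=H^-+H^0+H^+$, where $\ell_\Sigma$ takes the values $-1$, $0$, $1$ on the exponents of the three parts. By \eqref{bal}, $H^\pm$ have degree at most $1$. Since $\ell_\Sigma(\dot y)=H^+-H^-$ and $2y^-=\ddot y-\dot y$, the part of $\ell_\Sigma(y^-)$ with exponents in $\ker\ell_\Sigma$ is $\{H^-,H^+\}$. It has degree at most $1$. By \eqref{con}, the same part has degree $\deg H^0=\mu>1$, a contradiction.
\end{proof}

\section{The list of models}\label{s6}

Given linear forms $\eta_j$ with no common nonzero root, we identify $u\in\Lambda$ with the vector $(\eta_j(u))_j$. From now on $e_j$ denotes the standard basis in these coordinates, and $\eta_j$ also stands for $\eta_j(y)$.

\begin{Proposition}\label{list}
For suitable forms $\eta_j$, the model is of one of three types.
\begin{itemize}
\item[(I)] $\ep=1$. The index set $J$ is the disjoint union of a set $J_0$ and blocks $B$ with $|B|\ge2$. The lattice $\Lambda$ consists of all $u\in\Z^J$ whose sum over each block is zero, and
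\begin{align*}
H={}&\sum_{j\in J_0}\big((\eta_j-\kappa_j)(1-z^{-e_j})+a_j(1-z^{e_j})\big)\\
&+\sum_B\sum_{i\ne j\in B}p_i(\eta_j-\kappa_j)(1-z^{e_i-e_j}),
\end{align*}
where $a_j\ne0$, $p_i\ne0$ and $\sum_{i\in B}p_i=1$.
\item[(II)] $\ep=2$, $\Lambda=\{u\in\Z^{d+1}:\sum u_i=0\}$, and $\sigma_0(H)=\sum_{i\ne j}\eta_i\eta_j(1-z^{e_i-e_j})$.
\item[(III)] $\ep=2$, $\Lambda=\{u\in\Z^d:\sum u_i\text{ is even}\}$, and $\sigma_0(H)=\big(\frac12\sum\eta_i(z^{e_i}-z^{-e_i})\big)^2$.
\end{itemize}
In types {\rm(II)} and {\rm(III)}, $H$ and $\sigma_0(H)$ have the same nonzero exponents.
\end{Proposition}

\begin{proof}
\emph{Case 1: $\ep=1$.} Take $\eta_j=\ell_j$. Apply Proposition \ref{div} and Theorem \ref{deg} to $u$ and $-u$. They show that each nonzero $u$ in the support is $e_i-e_j$ or $\pm e_j$, and that
$$h_{e_i-e_j}=k_{ij}(\eta_j-\kappa_j),\qquad h_{-e_j}=k_j(\eta_j-\kappa_j)$$
with constants $k_{ij}$, $k_j$. By \eqref{bal}, $h_{e_j}$ is constant.

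Join $i$ and $j$ if $e_i-e_j$ is in the support. Let $J_0$ be the union of the components containing some $j$ with $e_j$ in the support, and call the other components blocks. By (M1), $\Lambda$ is as stated. The linear relations among the $\eta_j$ are generated by $\sum_{j\in B}\eta_j=0$.

Condition (M4) says that $\sum h_u=0$ and that $\sum u_ih_u-\eta_i$ is constant. Thus
$$\sum_{j\ne i}k_{ij}\eta_j-\Big(k_i+\sum_{j\ne i}k_{ji}\Big)\eta_i=\eta_i.$$
For $i\in J_0$ this gives $k_{ij}=0$, and then $k_i=-1$. For $i\in B$ it gives $k_{ij}=-p_i$ for all $j\in B\setminus\{i\}$, with $\sum_Bp_i=1$. The support is symmetric, so $a_j\ne0$. For the same reason, $p_i=0$ would force all $p_j$ in that block to vanish, which is impossible.

\emph{Case 2: $\ep=2$.} The automorphism $f\mapsto\tau(f^*)$ preserves eigenvalues, fixes $y^+$, and sends $H_u$ to $H_{-u}$. The leading coefficient of $H_u(w)$ at $\infty$ is $\hat h_u(y^+)$. Hence $\hat h_u=\hat h_{-u}$.

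For $u\ne0$, the nonconstant function $z^u(w)$ takes the value $1$ at both $0$ and $\infty$. So it has at least two poles, counted with multiplicity. By Proposition \ref{div} and Theorem \ref{deg}, every $h_u$ with $u\ne0$ in the support has degree exactly $2$.

For each line in the dual space that contains some $\ell_j$, add up the $\ell_j$ on each of its two rays, and keep a sum of greater length. This gives pairwise nonproportional integral forms $\eta_1,\dots,\eta_n$. By Proposition \ref{div}, $\eta_i^{|u_i|}$ divides $\hat h_u$ or $\hat h_{-u}$, and these are equal. Also, $\sum|u_i|$ is at least the number of poles of $z^u(w)$. So the nonzero elements of the support are among $\pm2e_i$ and $\pm e_i\pm e_j$, and $\hat h_u=k_u\prod\eta_i^{|u_i|}$ with $k_u=k_{-u}$.

By (M4), $\sigma_0(H)$ vanishes at $z=1$, and $\frac12\sum_uu_iu_j\hat h_u=\eta_i\eta_j$. The latter means that
\begin{align}
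k_{e_i+e_j}-k_{e_i-e_j}&=1\qquad(i\ne j),\label{off}\\
4k_{2e_i}\eta_i+\sum_{j\ne i}(k_{e_i+e_j}+k_{e_i-e_j})\eta_j&=\eta_i.\label{dia}
\end{align}
If $n=d$, the $\eta_i$ are independent, so $k_{2e_i}=\frac14$ and $k_{e_i\pm e_j}=\pm\frac12$. This is type (III).

Let $n>d$. By \eqref{off}, one of $e_i\pm e_j$ lies in $\Lambda$ for each pair $i\ne j$. Hence every relation $\sum\chi_i\eta_i=0$ has $\chi_i=\pm\chi_j$ for all $i,j$. The space of relations is therefore one-dimensional, and $n=d+1$. After changing signs we may assume that $\sum\eta_i=0$. Then only the vectors $e_i-e_j$ can occur, and $k_{e_i-e_j}=-1$. This is type (II). In both types (M1) identifies $\Lambda$.
\end{proof}

\section{Determination of the operator}\label{s7}

We treat the three types together as far as possible. The \emph{walls} are the forms $\eta_j$ in type (I), and the forms $\pm\eta_j$ in types (II) and (III). In types (I) and (II), the \emph{roots} are the nonzero exponents of $H$, and we put $h=\sigma_0(H)$ and $m'=m/\ep$. In type (III), the roots are $\pm e_i$, and we put $h=\frac12\sum\eta_i(z^{e_i}-z^{-e_i})$ and $m'=m$.

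By (M2), $\sigma_0(D)=h^{m'}$, and the vertices of the convex hull of $S$ are the vectors $m'u$ with $u$ a root. Moreover, $\hat c_{m'u}$ is a constant multiple of the product of $\ell^{m'}$ over the walls $\ell$ with $\ell(u)=-1$. The hypothesis $d\ge2$ is essential in the next proposition.

\begin{Proposition}\label{wall}
For each wall $\ell$ there is $\kappa_\ell\in\C$ such that every $c_t$ with $\ell(t)<0$ is divisible by $\prod_{k=0}^{-\ell(t)-1}(\ell(x)-\kappa_\ell-k)$.
\end{Proposition}

\begin{proof}
We first find $t^0\in S$ with $\ell(t^0)=-1$ and $\ell^2\nmid\hat c_{t^0}$. Write $h=h^-+h^0+h^+$ according to the value of $\ell$ on the exponents. Then $h^-$ is divisible by $\ell$ but not by $\ell^2$. Since $d\ge2$, there is a root $v$ with $\ell(v)=0$ whose coefficient in $h$ is not divisible by $\ell$. So $\ell\nmid h^0$. Modulo $\ell^2$, the terms of $h^{m'}$ whose exponents satisfy $\ell=-1$ add up to $m'h^-(h^0)^{m'-1}\not\equiv0$. This gives $t^0$.

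Let $u$ be a root with $\ell(u)=-1$, and put $s=m'u$. Since $\hat c_s(s)\ne0$, the translates of an irreducible factor of $c_s$ by $\Z s$ are distinct. Add up the orders of both sides of \eqref{q} along such an orbit. It follows that translation by any $t\in S$ permutes the $\Z s$-orbits of the irreducible factors of $c_s$, counted with multiplicity. Each factor is thus invariant under a subgroup of $\Lambda$ of rank $d-1$, so it is linear.

Therefore $c_s$ has exactly $m'$ factors of the form $\ell(x)-\beta_i$. Taking $t=t^0$, we see that the $\beta_i$ form a complete system of residues modulo $m'$ in a coset of $\Z$. Put $M=\bigcup_i(\beta_i+m'\N_0)$, and let $1_M$ be its indicator function. Write $\ord_\beta$ for the order along $\ell(x)=\beta$. Then $\ord_\beta c_s=1_M(\beta)-1_M(\beta-m')$. By \eqref{q}, the finitely supported functions of $\beta$
$$\ord_\beta q\qquad\text{and}\qquad\ord_\beta c_t-1_M(\beta)+1_M(\beta+\ell(t))$$
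have the same differences with step $m'$. So they are equal. Hence $\ell(x)-\beta$ divides $c_t$ whenever $\beta\in M$ and $\beta+\ell(t)\notin M$.

For $t=t^0$ this shows that there is only one $\beta\in M$ with $\beta-1\notin M$. Thus $M=\kappa_\ell+\N_0$, and the statement follows.
\end{proof}

In type (III) we now enlarge the lattice of shifts to $\Z^d$. Let $\cF$ be the space of all difference operators on the lattice whose coefficients have the divisibility property of Proposition \ref{wall}. The property says that the coefficient of $E^t$ vanishes on $\ell(x)=\beta$ whenever $\beta\in\kappa_\ell+\N_0$ and $\beta+\ell(t)\notin\kappa_\ell+\N_0$. So $\cF$ is an algebra, and $D\in\cF$.

Every lattice vector is a sum of roots on which no wall takes both signs. Hence $\cF$ is generated by the $x_i$ and the operators
\begin{equation}\label{gen}
\prod_{\ell:\,\ell(u)=-1}(\ell(x)-\kappa_\ell)\,E^u,\qquad u\text{ a root}.
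\end{equation}

\subsection{Linear eigenvalue: types (I) and (III)}

In type (III), regard each pair $\{\eta_i,-\eta_i\}$ as a block with both $p_j$ equal to $\frac12$. In both types, let $T_0\in\cF$ be given by the formula for $H$ in Proposition \ref{list}(I), with $(y,z)$ replaced by $(x,E)$ and the constants $\kappa_j$ taken from Proposition \ref{wall}. In the coordinates $\eta_j(x)-\kappa_j$, the operator $D_0=-T_0$ is a sum of operators \eqref{Kr} and \eqref{Ch}. The leading term of $T_0$ is $\theta$.

\begin{Proposition}\label{lin}
In types {\rm(I)} and {\rm(III)} we have $D=\lambda(T_0)$.
\end{Proposition}

\begin{proof}
Let $\dagger$ be the formal adjoint with respect to
$$\prod_j\frac{p_j^{\eta_j(x)}}{\Gamma(\eta_j(x)-\kappa_j+1)},$$
where the product is over all walls and $p_j=a_j$ for $j\in J_0$. It is an anti-automorphism that fixes $x$ and $T_0$, and $(E^u)^\dagger=R_u^0(x)E^{-u}$ with $R^0_u$ rational. We claim that $\dagger$ and $*$ agree on $\cK$.

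At a vertex $s$, the coefficients of $D$ and $T_0^m$ have the same highest part. Both are divisible by the product of the wall factors, which has the same degree, so they are equal. Hence $*$ and $\dagger$ agree on $A_s$, and so on $E^s$. For $u\in\Lambda$, both $(E^u)^*$ and $(E^u)^\dagger$ commute with $(E^s)^*$. Therefore $R_u/R^0_u$ is invariant under translation by all vertices, so it is constant.

For $u$ in the support of $H$, (M3) gives $\hat R_u=\hat h_{-u}/\hat h_u$. This equals $\hat R^0_u$. In type (I) the reason is $T_0^\dagger=T_0$, and in type (III) both are $1$. So the constant is $1$ on the support, which generates $\Lambda$. The claim follows.

Thus $T=D-\lambda(T_0)\in\cF$ satisfies $T^\dagger=T$, and it has negative level if it is not zero. The operators $I$, $x_i$ and \eqref{gen} span a finite dimensional Lie algebra that contains $T_0$. Hence $\ad T_0$ is locally finite on $\cF$. Comparing leading terms, we see that a generalized eigenvector with eigenvalue $k$ has level $k$. So only negative eigenvalues occur in $T$. But $\dagger$ changes the sign of the eigenvalues, and therefore $T=0$.
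\end{proof}

\subsection{Quadratic eigenvalue: type (II)}

Put $x_j=\eta_j(x)-\kappa_{\eta_j}$, and define $l_j$ by $l_j-x_j=-\eta_j(x)-\kappa_{-\eta_j}$. Let $D_0$ be the Hahn operator \eqref{Ha} in these coordinates. Then $D_0\in\cF$ and $\sigma_0(-D_0)=h$, and the leading term of $D_0$ is a polynomial in $\theta$.

\begin{Proposition}\label{quad}
Let $T\in\cF$ have level at most $0$, and let its term of level $0$ be a polynomial in $\theta$, possibly zero. Then $T$ is a polynomial in $D_0$.
\end{Proposition}

\begin{proof}
The Laurent polynomial $h$ satisfies (M4) and (M5) with $\ep=2$, as we see by taking the parts of highest degree. It also satisfies (M1), because $h=-(\sum\eta_iz^{e_i})(\sum\eta_jz^{-e_j})$ is a product of two nonproportional linear forms in $y$. So the first two paragraphs of Section \ref{s5} apply with $\nu^2=h$.

Let $T\ne0$, and let $G=\sigma_0(T)$ have degree $k$. By \eqref{gen}, $G$ is a polynomial in $y$ and the terms of $h$, so $G\in\cP$. Its level is at most $0$, so no positive eigenvalue occurs in $G$. Since $\tau G=G$, no negative one occurs either. Hence $\dot G=0$, and $G$ has level $0$.

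By the hypothesis on $T$, the leading term of $G$ is $b\big(\sum y_i(z_i-1)\big)^k$ for some $b\ne0$. Then $G-b\nu^k$ has eigenvalue $0$ and negative level, so it vanishes. As $G\in Z$ and $\nu\notin Z$, the number $k$ is even. The operator $T-b(-D_0)^{k/2}$ satisfies the same hypotheses, and its coefficients have degree less than $k$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{model} and \ref{list}, $D$ has a model of type (I), (II) or (III). Propositions \ref{lin} and \ref{quad} show that $D=f(D_0)$. In types (I) and (II) the roots lie in $\Lambda$, so (i) holds. In type (III), $T_0+L$ is constant in the coordinates $\eta_i(x)-\kappa_{\eta_i}$, for suitable $N_i$. The automorphism $E^u\mapsto(-1)^{\sum u_i}E^u$ fixes $D$ and sends $L$ to $-L$. Hence $D$ is a polynomial in $L^2$, and (ii) holds.
\end{proof}

\section{Discrete sets and nearest neighbor operators}\label{s8}

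\begin{proof}[Proof of Theorem \ref{fin}]
Put $k=|S|-1$, and assume that $K\ge2k$. Choose $f_s\in\Pi_k$ with $f_s(t)=\delta_{s,t}$ for $t\in S$. Write $f_s(x'-x)=\sum_\beta g_\beta(x)x'^\beta$, where $\deg g_\beta\le k-|\beta|$. On $V$ we have $c_s=\sum g_\beta\,Dx^\beta$, and $Dx^\beta$ agrees there with an element of $\Pi_{|\beta|}$. So we may take $c_s\in\Pi_k$. Then $DP=\lambda_nP$ holds identically for $P\in\cV_n$ and $n\le k$.

The terms of $D$ of nonnegative level are differential operators of order at most $k$, so they are determined by the action on $\Pi_k$. Hence $D$ has level at most $0$, and its term of level $0$ is $\lambda(\theta)$ with $\deg\lambda\le k$. It follows that $DP=\lambda(n)P$ holds identically for all $n\le K$, that $\lambda(n)=\lambda_n$, and that $\lambda$ is not constant.

Let $\mathcal C$ be the set of operators with shifts in $S$ and coefficients in $\Pi_k$ that have the form given in Theorem \ref{main}. For these operators $\deg f\le k$, and the nonzero shifts of $D_0$ are among the vectors $s/\deg f$ with $s\in S$. There are thus finitely many choices for the linear part of the coordinates. So $\mathcal C$ is constructible.

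Now regard the coefficients of the $c_s$ and the moments $\cL(x^\beta)$ as unknowns, and impose the following countably many constructible conditions:
\begin{itemize}
\item $D\notin\mathcal C$, and $D$ has a nonconstant leading term $\lambda(\theta)$;
\item for each $n$, the Gram determinant on $\Pi_n$ is nonzero, and $D$ acts on $\cV_n$ as $\lambda(n)$.
\end{itemize}
If the theorem failed for every $K$, each finite subsystem would have a complex solution. Since $\C$ is algebraically closed and uncountable, the whole system would then have one. This contradicts Theorem \ref{main}.
\end{proof}

\begin{Example}\label{ex}
Let $N_1,N_2$ be positive integers, put $u=x_1+x_2$ and $v=x_1-x_2$, and let
$$V=\{x\in\Z^2:0\le u\le N_1,\ 0\le v\le N_2\},\qquad W=\binom{N_1}{u}\binom{N_2}{v}.$$
Let $L$ be the operator \eqref{L} in the variables $u,v$. It does not act on functions on $V$, but $L^2$ does. The shifts of $L^2$ are the nine vectors of $\{-1,0,1\}^2$.

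Let $K_j(u)$ and $K_k(v)$ be the Krawtchouk polynomials with $p=\frac12$ and parameters $N_1$ and $N_2$. The set $V$ is the part of the rectangle where $u+v$ is even, and $(-1)^uK_j(u)=K_{N_1-j}(u)$. It follows that the products $K_j(u)K_k(v)$ with $j+k<n_0:=(N_1+N_2)/2$ are orthogonal on $V$. They are eigenfunctions of $L^2$ with eigenvalue $(n_0-j-k)^2$. The operators of \cite{IX} have at most seven shifts when $d=2$, so $L^2$ is not one of them in any coordinates.
\end{Example}

The following corollary answers the question in \cite[Remark 2.4]{IX} under the hypotheses of either theorem.

\begin{Corollary}
Let $D$ be as in Theorem \ref{main} or Theorem \ref{fin}, with $S\subset\{-1,0,1\}^d$. Then $D=aD_0+b$ with $D_0$ classical, or $D=aL^2+b$ in suitable affine coordinates. Suppose in addition that every $s\in S$ has at most two nonzero entries. Then the second case occurs only for $d=2$, and up to a translation $L$ is then the operator of Example \ref{ex}, with arbitrary parameters $N_1,N_2$.
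\end{Corollary}

\begin{proof}
If $u$ is a nonzero shift of $D_0$, then $(\deg f)u\in S$. In case (i) of Theorem \ref{main} we have $u\in\Z^d$, so $\deg f=1$.

In case (ii), let $\pm v_1/2,\dots,\pm v_d/2$ be the shifts of $L$ in the original coordinates. Then $v_i$ and $(v_i\pm v_j)/2$ lie in $\Z^d$. The same argument gives $D=aL^2+b$ and $v_i\in S$. The $v_i$ are linearly independent and congruent modulo $2$, so all their entries are $\pm1$. Under the additional assumption this forces $d=2$, and the $v_i$ are $(1,1)$ and $(1,-1)$ up to sign.
\end{proof}

\begin{Remark}
We have classified the operators, and with them the orthogonal polynomials when the eigenvalues are distinct. We have not listed all pairs $(V,W)$ that represent a given functional. We also do not determine the least value of $K(S)$, and we do not treat the case $d=1$, where Theorem \ref{main} is false by \cite{Du,DI}.
\end{Remark}

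\end{document}
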